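\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tO}{\widetilde{\mathcal O}}

\begin{document}

\title[Allen-Cahn solutions from Bouncing Jacobi Fields]{A short construction of Allen-Cahn solutions from Bouncing Jacobi Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y. Liu, F. Pacard and J. Wei constructed solutions of the Allen-Cahn equation on a closed surface whose nodal sets converge with multiplicity $1$ or $2$ to prescribed geodesics, and they computed the Morse index of these solutions. We give a short, self-contained proof of their theorem in full generality. The Jacobi-Toda equation is solved by shooting from its turning points, and its index is found by cutting at the same points. Existence, non-degeneracy and index of the Allen-Cahn solutions then follow together from one expansion of the energy, by Cauchy's estimates.
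\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth closed surface and let $F(u):=\frac14(1-u^2)^2$. For $\eps>0$, the critical points of the energy
\[
\mathcal E(u):=\int_M\Big(\frac\eps2\,|\nabla u|_g^2+\frac1\eps\,F(u)\Big)\,\mathrm{dvol}_g
\]
are the solutions of the Allen-Cahn equation
\begin{equation}\label{eq:AC}
\eps^2\Delta_gu+u-u^3=0 .
\end{equation}
Their Morse index and nullity are those of the quadratic form
\[
\mathcal Q_u(v):=\int_M\Big(\eps\,|\nabla v|_g^2+\frac1\eps\,(3u^2-1)\,v^2\Big)\,\mathrm{dvol}_g .
\]

Since the work of L. Modica \cite{Mo}, it is known that $\mathcal E$ approximates a multiple of the area functional as $\eps$ tends to $0$. F. Pacard and M. Ritor\'e \cite{PR} showed that non-degenerate separating minimal hypersurfaces are limits of nodal sets of solutions, with multiplicity one. Solutions with several collapsing layers were built in \cite{DKW,DKWY}. On a $3$-manifold with a generic metric, O. Chodosh and C. Mantoulidis \cite{CM} proved that such a collapse cannot happen when energy and index stay bounded. Y. Liu, F. Pacard and J. Wei \cite{LPW} discovered that it does happen on surfaces. Our purpose is to give a simpler proof of their result.

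\medskip

We first recall their definitions. A closed embedded geodesic $\gamma$ of length $|\gamma|$ is identified with $\R/|\gamma|\mathbf Z$ through its arc-length $s$. With $K$ the Gauss curvature along $\gamma$, set
\[
\mathfrak J_\gamma:=-(\partial_s^2+K),\qquad Q_\gamma(k):=\int_\gamma(k'^2-Kk^2)\,ds .
\]
The geodesic is \emph{non-degenerate} if $\mathfrak J_\gamma$ is injective, and $\Ind(\gamma)$ is the index of $Q_\gamma$. A \emph{Jacobi field} on an interval is a solution of $\eta''+K\eta=0$. Lists of $n$ points on $\gamma$ are extended periodically, so that $s_{j+n}=s_j+|\gamma|$.

\begin{definition}[\cite{LPW}]
A continuous function $\Phi:\gamma\to\R$ is a \emph{Bouncing Jacobi Field} with $n\ge1$ minimums $s_1<\dots<s_n$ if it is a Jacobi field larger than $1$ on each $(s_j,s_{j+1})$, and
\[
\Phi(s_j)=1,\qquad \nu_j:=\Phi'(s_j^+)=-\Phi'(s_j^-)>0 .
\]
Let $\mathbf H$ be the Hessian at $(s_1,\dots,s_n)$ of the function
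\[
\mathcal H_n(\sigma_1,\dots,\sigma_n):=\sum_{j=1}^n\ \inf_{\phi-1\in H^1_0(\sigma_j,\sigma_{j+1})}\int_{\sigma_j}^{\sigma_{j+1}}(\phi'^2-K\phi^2)\,ds .
\]
Then $\Phi$ is \emph{non-degenerate} if $\mathbf H$ is invertible, and $\Ind(\Phi)$ is the number of negative eigenvalues of $\mathbf H$.
\end{definition}

Let $W(x):=\tanh(x/\sqrt2)$ and $c_0:=\int_\R W'^2\,dx=\frac{2\sqrt2}3$. We prove Theorem 1.5 of \cite{LPW} in the following form.

\begin{theorem}\label{th:main}
Let $\mathbf G^1$ and $\mathbf G^2$ be finite, possibly empty, families of closed, embedded, non-degenerate geodesics, all pairwise disjoint. Assume that the union of the geodesics of $\mathbf G^1$ bounds a smooth compact domain $\Omega$. Assume also that each $\gamma\in\mathbf G^2$ is two-sided and carries a non-degenerate Bouncing Jacobi Field $\Phi_\gamma$ with $n_\gamma$ minimums. Then, for all small $\eps>0$, equation \eqref{eq:AC} has a solution $u_\eps$ with nullity $0$ and Morse index
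\begin{equation}\label{eq:index}
\sum_{\gamma\in\mathbf G^1}\Ind(\gamma)+\sum_{\gamma\in\mathbf G^2}\big(\Ind(\gamma)+n_\gamma+\Ind(\Phi_\gamma)\big),
\end{equation}
such that
\[
\lim_{\eps\to0}\mathcal E(u_\eps)=c_0\Big(\sum_{\gamma\in\mathbf G^1}|\gamma|+2\sum_{\gamma\in\mathbf G^2}|\gamma|\Big).
\]
The nodal set of $u_\eps$ consists of one normal graph over each $\gamma\in\mathbf G^1$ and two disjoint normal graphs over each $\gamma\in\mathbf G^2$. Each graph converges to its geodesic in the $\mathcal C^1$ topology.
\end{theorem}

To our knowledge, the only previous proof is the one in \cite{LPW}. There, a solution of the Jacobi-Toda equation is glued from inner and outer expansions, and its index is found by test functions and a blow-up analysis of eigenfunctions. An infinite dimensional Lyapunov-Schmidt reduction then gives $u_\eps$. Finally, the index of $u_\eps$ requires the next term in the expansion of $u_\eps$ and a second reduction, for the eigenvalue problem. We replace these steps by two arguments.

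The first one treats the Jacobi-Toda equation. Solutions issued from a turning point converge to broken Jacobi fields, which gives existence by a degree argument. If $\gamma$ is cut at the $n$ turning points, the linearized operator with Neumann conditions has index $2$ on each arc. Restoring continuity removes $n-\Ind(\Phi)$ of these $2n$ negative directions.

The second one treats the Allen-Cahn equation. We write $u=U_h+v$, where $h$ displaces the layers and $v$ lies in a \emph{fixed} subspace of $H^1(M)$. Since $W$ is analytic, $\mathcal E(U_h+v)$ is holomorphic in $(h,v)$, whether or not the metric is analytic. It is therefore enough to show that its \emph{values} on a small complex ball are close to those of an explicit quadratic form. Cauchy's estimates then give a critical point together with its Hessian. The profile is never corrected, and the geodesics of $\mathbf G^1$ are handled at the same time, without appeal to \cite{PR}.

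\medskip

Several ingredients come from earlier work. The approximate solution and the Jacobi-Toda equation are those of \cite{DKW,DKWY,LPW}. The scaling \eqref{eq:alpha} and a version of Lemma~\ref{le:hess} are in \cite{LPW}. The quantities \eqref{eq:zo} are combinations of Wronskians with the generators of translations and dilations, which also serve as test functions in \cite[Section 5]{LPW}. Coordinates adapted to a family of layered functions go back to \cite{CP,FH}, and the use of the energy in such reductions is classical, see \cite{AB}. Other variational treatments of multiplicity one are \cite{DP,MS}. Impacts are approximated by steep potentials in \cite{FS,KR}, and an index theorem for reflected trajectories is proven in \cite{WYZ}. Our cutting argument is a Neumann variant of Morse's method of broken extremals. The proof uses no result from these papers, only textbook facts.

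\medskip

Section 2 computes $\mathbf H$. Sections 3 and 4 deal with the Jacobi-Toda equation and its index. The energy is expanded in Section 5, and Theorem~\ref{th:main} is proven in Section 6. Throughout, $c$ and $C$ are positive constants which depend only on the data of Theorem~\ref{th:main}.

\section{Bouncing Jacobi Fields and their index}

In Sections 2 to 4, we fix $\gamma$ and a non-degenerate Bouncing Jacobi Field $\Phi$. No sign is imposed on $K$.

On $[s_j,s_{j+1}]$, the function $\Phi$ is a positive Jacobi field. Hence, on this interval and on all nearby ones, $\mathfrak J_\gamma$ is positive definite under Dirichlet conditions, and a nontrivial Jacobi field vanishes at most once. In particular, for $\sigma$ near $(s_1,\dots,s_n)$, the infima defining $\mathcal H_n(\sigma)$ are attained by the Jacobi fields with boundary values $1$. These depend smoothly on $\sigma$, and we denote their union by $\Phi_\sigma$.

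A \emph{piecewise Jacobi field} is a function $\eta$ on $\gamma$ which is a Jacobi field on each $(s_j,s_{j+1})$. It may jump at the $s_j$, and we write $[\,\cdot\,]_j$ for the right limit minus the left limit. We set
\[
\zeta_\eta:=\Phi'\eta,\qquad \omega_\eta:=\Phi'\eta'+K\Phi\,\eta .
\]

\begin{lemma}\label{le:hess}
Given $\xi\in\R^n$, let $\eta$ be the piecewise Jacobi field with $\eta(s_j^\pm)=\pm\nu_j\xi_j$, that is, with $\zeta_\eta(s_j^\pm)=\nu_j^2\xi_j$. Then $(\mathbf H\xi)_j=-2\,[\omega_\eta]_j$.
\end{lemma}

\begin{proof}
Differentiating $\Phi_\sigma(\sigma_j^\pm)=1$ shows that the derivative of $\Phi_\sigma$ with respect to $\sigma_j$ has the limits $-\Phi_\sigma'(\sigma_j^\pm)$ at $\sigma_j$. It vanishes at the other $\sigma_i$. An integration by parts then gives
\[
\partial_{\sigma_j}\mathcal H_n=\Phi_\sigma'(\sigma_j^+)^2-\Phi_\sigma'(\sigma_j^-)^2 .
\]
Differentiate this identity at $(s_1,\dots,s_n)$ in the direction $-\xi$. The derivative of $\Phi_\sigma$ is $\eta$, and $\Phi''=-K$ at $s_j^\pm$. Therefore
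\[
-(\mathbf H\xi)_j=2\,[\Phi'(\eta'+K\xi_j)]_j=2\,[\Phi'\eta'+K\eta]_j=2\,[\omega_\eta]_j .\qedhere
\]
\end{proof}

\section{The Jacobi-Toda equation}

For a large parameter $\alpha$, we write the Jacobi-Toda equation as
\begin{equation}\label{eq:JT}
y''+Ky=\alpha\,e^{-2\alpha(y-1)} .
\end{equation}
To a solution $y$ we associate
\[
p:=y',\qquad q:=e^{-\alpha(y-1)},\qquad D:=p^2+\frac{p'}\alpha=p^2+q^2-\frac{Ky}\alpha .
\]

\begin{proposition}\label{pr:JT}
There exists $\delta>0$ such that, for all large $\alpha$, equation \eqref{eq:JT} has a solution $y$ on $\gamma$, with critical points $\sigma_1,\dots,\sigma_n$, for which the following holds as $\alpha\to\infty$.
\begin{itemize}
\item[(i)] $y\to\Phi$ uniformly on $\gamma$ and in $\mathcal C^2_{loc}(\gamma\setminus\{s_1,\dots,s_n\})$, and $|p|+q\le C$.
\item[(ii)] $\sigma_j\to s_j$ and $D(\sigma_j)\to\nu_j^2$.
\item[(iii)] On $[s_j-\delta,s_j+\delta]$, we have $D\ge c$, and $p$ has the sign of $s-\sigma_j$.
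\end{itemize}
\end{proposition}

\begin{proof}
Let $m_j:=(s_j+s_{j+1})/2$ and $I_j:=[m_{j-1},m_j]$. Let $\phi_{\sigma,\kappa}$ be the function which is a Jacobi field on both sides of $\sigma$, with $\phi_{\sigma,\kappa}(\sigma)=1$ and $\phi_{\sigma,\kappa}'(\sigma^\pm)=\pm\kappa$. Thus $\Phi=\phi_{s_j,\nu_j}$ on $I_j$. For $(\sigma,\kappa)$ in a small closed disc $\mathcal N_j$ centered at $(s_j,\nu_j)$, we have $\phi_{\sigma,\kappa}>1$ on $I_j\setminus\{\sigma\}$. Let $y=y_{\sigma,\kappa}$ solve \eqref{eq:JT} with
\[
p(\sigma)=0,\qquad q(\sigma)=\kappa .
\]

\emph{Step 1: bounds.} The function $\rho:=(p^2+q^2)^{1/2}$ satisfies $\rho\rho'=-Kyp$. Hence $|y'|\le\rho$ and $|\rho'|\le C|y|$. By Gronwall's Lemma, $y$ exists on $I_j$, and $y$ and $\rho$ are bounded and Lipschitz uniformly in $(\alpha,\sigma,\kappa)$.

Recall that $D=\rho^2-Ky/\alpha$ and $\rho(\sigma)=\kappa$. We can thus fix a small $\delta>0$ and shrink $\mathcal N_j$ so that $|\sigma-s_j|\le\delta/2$, and $D\ge c^2$ on $[s_j-\delta,s_j+\delta]$ for large $\alpha$. Now $w:=1/q$ satisfies
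\[
w'=\alpha pw,\qquad w''=\alpha^2Dw .
\]
On this interval, it follows that $p$ has the sign of $s-\sigma$ and that
\begin{equation}\label{eq:cosh}
q(s)\le\frac{\kappa}{\cosh(c\,\alpha(s-\sigma))}.
\end{equation}

\emph{Step 2: convergence.} Let $\alpha\to\infty$ and $(\sigma,\kappa)\to(\sigma_*,\kappa_*)\in\mathcal N_j$. We claim that $y\to\phi_{\sigma_*,\kappa_*}$ uniformly on $I_j$, and in $\mathcal C^2$ away from $\sigma_*$.

Along a subsequence, $(y,\rho)$ converges uniformly to some $(y_*,\rho_*)$, with $y_*(\sigma_*)=1$ and $\rho_*(\sigma_*)=\kappa_*$. By \eqref{eq:cosh}, $\alpha q^2\to0$ locally uniformly on $[s_j-\delta,s_j+\delta]\setminus\{\sigma_*\}$. On this set the convergence of $y$ is therefore $\mathcal C^2_{loc}$, and $y_*$ is a Jacobi field with $y_*'=\operatorname{sign}(s-\sigma_*)\,\rho_*$. Hence $y_*=\phi_{\sigma_*,\kappa_*}$ there. We also have $\alpha q^2\to0$ locally uniformly on $\{y_*>1\}$. So the equality and the $\mathcal C^2$ convergence persist as long as $\phi_{\sigma_*,\kappa_*}>1$, that is, up to both ends of $I_j$.

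\emph{Step 3: matching.} Given $(\sigma_j,\kappa_j)_j\in\prod_j\mathcal N_j$, consider the function equal to $y_{\sigma_j,\kappa_j}$ on each $I_j$. Let $\mathcal G_\alpha\in\R^{2n}$ list the jumps of this function and of its derivative at $m_1,\dots,m_n$. Define $\mathcal G_\infty$ in the same way from the $\phi_{\sigma_j,\kappa_j}$. The continuous maps $\mathcal G_\alpha$ converge uniformly to $\mathcal G_\infty$ by Step 2. The map $\mathcal G_\infty$ is smooth and vanishes at $(s_j,\nu_j)_j$.

Let $(\dot\sigma,\dot\kappa)$ be in the kernel of its differential at this point. The corresponding derivative $\eta$ of the functions $\phi_{\sigma_j,\kappa_j}$ is $\mathcal C^1$ across the $m_j$, so it is a piecewise Jacobi field. Differentiating the initial conditions gives
\[
\eta(s_j^\pm)=\mp\nu_j\dot\sigma_j,\qquad \eta'(s_j^\pm)=\pm\dot\kappa_j+K(s_j)\,\dot\sigma_j ,
\]
and hence $\omega_\eta(s_j^\pm)=\nu_j\dot\kappa_j$. By Lemma~\ref{le:hess}, $\mathbf H\dot\sigma=0$. Thus $\dot\sigma=0$, then $\eta=0$, and finally $\dot\kappa=0$.

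Consequently $\mathcal G_\infty$ has Brouwer degree $\pm1$ on all small balls centered at $(s_j,\nu_j)_j$. For large $\alpha$, the map $\mathcal G_\alpha$ therefore has a zero, which tends to this point. This zero gives a solution on $\gamma$, and (i)--(iii) follow from Steps 1 and 2.
\end{proof}

\section{The Morse index of solutions to the Jacobi-Toda equation}

Let $y$ be given by Proposition~\ref{pr:JT}. The linearized operator at $y$ is
\[
\mathcal L_\alpha:=\mathfrak J_\gamma-2\alpha^2q^2 .
\]

\begin{proposition}\label{pr:index}
For all large $\alpha$, the operator $\mathcal L_\alpha$ has exactly $n+\Ind(\Phi)$ negative eigenvalues, counted with multiplicity, and no eigenvalue in $[-1/\alpha,1/\alpha]$.
\end{proposition}

In this section $\lambda$ is any number with $|\lambda|\le1/\alpha$, and limits as $\alpha\to\infty$ are uniform in $\lambda$. For a solution $k$ of $\mathcal L_\alpha k=\lambda k$ on an interval, set
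\begin{equation}\label{eq:zo}
\zeta:=pk+\frac{k'}\alpha,\qquad \omega:=pk'-p'k .
\end{equation}
Equation \eqref{eq:JT} gives $\alpha q^2=p'+Ky$ and $\mathcal L_\alpha p=K'y$. It follows that
\begin{equation}\label{eq:sys}
\zeta'=\omega-\Big(2Ky+\frac{K+\lambda}\alpha\Big)k,\qquad
\omega'=(K'y-\lambda p)\,k,\qquad
Dk=p\,\zeta-\frac\omega\alpha .
\end{equation}
The large potential $2\alpha^2q^2$ has disappeared from this system. At the turning points, where $p=0$, we have
\begin{equation}\label{eq:turn}
k'(\sigma_j)=\alpha\,\zeta(\sigma_j),\qquad \omega(\sigma_j)=-\alpha D(\sigma_j)\,k(\sigma_j).
\end{equation}

\begin{lemma}\label{le:conv}
Let $\eta$ be a Jacobi field on $(s_j,s_{j+1})$. For each $\alpha$, let $k$ solve $\mathcal L_\alpha k=\lambda k$ on $[\sigma_j,\sigma_{j+1}]$, and assume that $(\zeta,\omega)(\sigma_j)\to(\zeta_\eta,\omega_\eta)(s_j^+)$. Then $(\zeta,\omega)$ is uniformly Lipschitz, $k\to\eta$ locally uniformly in $(s_j,s_{j+1})$, and
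\[
(\zeta,\omega)(\sigma_{j+1})\to(\zeta_\eta,\omega_\eta)(s_{j+1}^-).
\]
\end{lemma}

\begin{proof}
On $[\sigma_j,s_j+\delta]$ and $[s_{j+1}-\delta,\sigma_{j+1}]$ we have $D\ge c$, so \eqref{eq:sys} is a linear system for $(\zeta,\omega)$ with bounded coefficients. Between these intervals, the equation for $k$ itself has bounded coefficients. At the two junctions, the map $(k,k')\mapsto(\zeta,\omega)$ has bounded entries and determinant $D\ge c$. Hence $k$, $\zeta$ and $\omega$ are bounded on $[\sigma_j,\sigma_{j+1}]$, and so are $\zeta'$ and $\omega'$ by \eqref{eq:sys}.

Since $\alpha^2q^2\to0$ away from the $s_i$, a subsequence of $k$ converges in $\mathcal C^1_{loc}(s_j,s_{j+1})$ to a Jacobi field $\tilde\eta$. Then $(\zeta,\omega)\to(\zeta_{\tilde\eta},\omega_{\tilde\eta})$ in the open interval, and the Lipschitz bound extends this convergence to the endpoints. As $\nu_j\ne0$, the values at $s_j^+$ force $\tilde\eta=\eta$.
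\end{proof}

\begin{lemma}\label{le:neu}
For all large $\alpha$, the operator $\mathcal L_\alpha-\lambda$ on $[\sigma_j,\sigma_{j+1}]$, with Neumann conditions, is injective and has exactly two negative eigenvalues.
\end{lemma}

\begin{proof}
Let $k$ be the solution with $(\zeta,\omega)(\sigma_j)=(0,1)$. By \eqref{eq:turn}, $k'(\sigma_j)=0$ and $k(\sigma_j)<0$. Its limit $\eta$ has $\eta(s_j)=0$ and $\eta'(s_j)>0$, so $\eta>0$ on $(s_j,s_{j+1}]$. Therefore
\begin{equation}\label{eq:twist}
\zeta(\sigma_{j+1})\to-\nu_{j+1}\,\eta(s_{j+1})<0 ,
\end{equation}
and $k'(\sigma_{j+1})<0$. By Lemma~\ref{le:conv}, there is a fixed $\delta'\in(0,\delta)$ such that, for large $\alpha$,
\[
\omega>0\ \text{ on }[\sigma_j,s_j+\delta'],\qquad \zeta<0\ \text{ on }[s_{j+1}-\delta',\sigma_{j+1}],
\]
and $k>0$ in between. At a zero of $k$ we have $\omega=pk'$ and $\zeta=k'/\alpha$. Thus $k'>0$ at every zero in the first interval, and $k'<0$ at every zero in the second. It follows that $k$ has one or two zeros in all.

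Let $\vartheta$ be the Pr\"ufer angle: $(k,k')$ is a positive multiple of $(\sin\vartheta,\cos\vartheta)$, and $\vartheta(\sigma_j)=-\frac\pi2$. This angle crosses the multiples of $\pi$ only upwards. The count of zeros and the sign of $k'(\sigma_{j+1})$ give $\frac\pi2<\vartheta(\sigma_{j+1})<\frac{3\pi}2$. By Sturm's theory \cite[Chapter 8]{CL}, $\vartheta(\sigma_{j+1})$ is an increasing function of the spectral parameter, and it takes the values $-\frac\pi2,\frac\pi2,\frac{3\pi}2,\dots$ at the successive Neumann eigenvalues. Hence $\lambda$ lies strictly between the second and the third of them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:index}]
On the space $X:=\bigoplus_jH^1(\sigma_j,\sigma_{j+1})$, consider
\[
\mathcal B(k,\tilde k):=\sum_j\int_{\sigma_j}^{\sigma_{j+1}}\big(k'\tilde k'-(K+2\alpha^2q^2+\lambda)\,k\tilde k\big)\,ds .
\]
By Lemma~\ref{le:neu}, this form is non-degenerate and has index $2n$. The same lemma shows that each $\xi\in\R^n$ determines a unique $k_\xi\in X$ which solves $\mathcal L_\alpha k=\lambda k$ on each arc, with $\zeta(\sigma_j^\pm)=D(\sigma_j)\,\xi_j$. Let $X_1$ be the $n$-dimensional space of these functions. Integrating by parts and using \eqref{eq:turn}, we find
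\[
\mathcal B(k_\xi,\tilde k)=-\sum_j\alpha D(\sigma_j)\,\xi_j\,\big(\tilde k(\sigma_j^+)-\tilde k(\sigma_j^-)\big).
\]
Hence $X_1$ is $\mathcal B$-orthogonal to $H^1(\gamma)$, which has codimension $n$ in $X$. Moreover, by \eqref{eq:turn} again,
\[
\mathcal B(k_\xi,k_\xi)=\sum_j\xi_j\,\big(\omega(\sigma_j^+)-\omega(\sigma_j^-)\big).
\]

By Lemma~\ref{le:conv}, the matrix which sends $(\zeta,\omega)(\sigma_j^+)$ to $(\zeta,\omega)(\sigma_{j+1}^-)$ converges to the corresponding matrix for Jacobi fields. By \eqref{eq:twist}, the upper right entry of the limit is not zero. So we can solve for the two boundary values of $\omega$ in terms of those of $\zeta$, and pass to the limit. Since $D(\sigma_j)\to\nu_j^2$, we get $\omega(\sigma_j^\pm)\to\omega_\eta(s_j^\pm)$, with $\eta$ as in Lemma~\ref{le:hess}. That lemma gives
\[
\mathcal B(k_\xi,k_\xi)\to-\tfrac12\,\xi\cdot\mathbf H\xi .
\]
For large $\alpha$, the form $\mathcal B$ is thus non-degenerate on $X_1$, with index $n-\Ind(\Phi)$. In particular $X_1\cap H^1(\gamma)=\{0\}$, and $X=H^1(\gamma)\oplus X_1$ is a $\mathcal B$-orthogonal sum. On $H^1(\gamma)$, the form $\mathcal B$ is therefore non-degenerate with index
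\[
2n-\big(n-\Ind(\Phi)\big)=n+\Ind(\Phi).
\]
This holds for every $|\lambda|\le1/\alpha$, which is the claim.
\end{proof}

\section{Local geometry about the geodesics and the expansion of the energy}

We return to the setting of Theorem~\ref{th:main}. Define $\alpha\sim|\ln\eps|$ and $r$ by
\begin{equation}\label{eq:alpha}
\alpha\,e^\alpha=\frac{2\sqrt6}\eps,\qquad r:=\eps^{1/3}.
\end{equation}
We write $\tO(\eps^m)$ for a quantity bounded by $C\alpha^C\eps^m$. On each $\gamma\in\mathbf G^2$, the functions $y$ and $q$ are those which Proposition~\ref{pr:JT} associates to $\Phi_\gamma$.

Let $\iota:=1$ in $\Omega$ and $\iota:=-1$ outside. All our geodesics are two-sided, so they have disjoint tubular neighborhoods $\{|t|<\tau\}$ with Fermi coordinates in which
\[
g=a^2ds^2+dt^2,\qquad a=1-\tfrac12K(s)\,t^2+\mathcal O(t^3),\qquad \partial_ta=\mathcal O(t),\qquad \tfrac12\le a\le2 .
\]
Along $\mathbf G^1$, we choose $t$ to be positive in $\Omega$. With $x:=t/\eps$, the energy in one tube is
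\begin{equation}\label{eq:tube}
\iint\Big(a\,\big(\tfrac12(\partial_xu)^2+F(u)\big)+\frac{\eps^2}{2a}\,(\partial_su)^2\Big)\,dx\,ds .
\end{equation}
The norm
\[
\|v\|_\eps^2:=\int_M\big(\eps\,|\nabla v|_g^2+\eps^{-1}|v|^2\big)\,\mathrm{dvol}_g
\]
controls the $L^2(dx\,ds)$ norms of $v$, $\partial_xv$ and $\eps\,\partial_sv$ in each tube.

\medskip

We attach one \emph{layer} to each $\gamma\in\mathbf G^1$, and two layers, labelled $+$ and $-$, to each $\gamma\in\mathbf G^2$. The geodesic of a layer $\ell$ is denoted by $\gamma_\ell$. The reference position of the layer is $\bar f_\ell:=0$ in the first case, and $\bar f_\pm:=\pm\alpha y/\sqrt2$ in the second. By Proposition~\ref{pr:JT}, \eqref{eq:JT} and \eqref{eq:alpha},
\begin{equation}\label{eq:fbar}
|\bar f_\ell|+|\bar f_\ell'|\le C\alpha,\qquad|\bar f_\ell''|\le C\alpha^2,\qquad
e^{-\sqrt2(\bar f_+-\bar f_-)}=\frac{\eps^2\alpha^2q^2}{24}.
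\end{equation}

Let $\mathcal X:=\bigoplus_\ell H^1(\gamma_\ell)$. For $h\in\mathcal X$, set $f_\ell:=\bar f_\ell+h_\ell$ and
\[
\hat U:=\begin{cases}W(x-f_\ell)&\text{along }\mathbf G^1,\\[1mm]
\iota\,\big(1+W(x-f_+)-W(x-f_-)\big)&\text{along }\mathbf G^2.\end{cases}
\]
Fix a cutoff function $\chi(t)$ with compact support in $(-\tau,\tau)$, equal to $1$ for $|t|\le\tau/2$. The approximate solution is
\[
U_h:=\chi\,\hat U+(1-\chi)\,\iota
\]
in the tubes, and $U_h:=\iota$ elsewhere.

\medskip

We shall allow $h$ and $v$ to be \emph{complex valued}, with
\begin{equation}\label{eq:ball}
\|h\|_{\mathcal X}\le r,\qquad\|v\|_\eps\le\eps\,r .
\end{equation}
In particular $\|h\|_{L^\infty}\le Cr$. We extend $\mathcal E$ and all quadratic forms as polynomials, without complex conjugation. Thus $\mathcal E$ is a continuous polynomial on $H^1(M;\mathbf C)$.

The function $W$ is bounded and holomorphic on the strip $|\operatorname{Im}x|\le1$, where it tends exponentially to $\pm1$. So $|W^{(m)}|\le C\,m!$ on $\R$. Since $H^1(\gamma)$ is a Banach algebra, the series
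\[
W(x-f_\ell)=\sum_{m\geq 0}\frac{(-h_\ell)^m}{m!}\,W^{(m)}(x-\bar f_\ell)
\]
converges in $H^1$ of the tube for $\|h\|_{\mathcal X}\le c$. Hence $h\mapsto U_h\in H^1(M;\mathbf C)$ is holomorphic.

For $|t|\ge\tau/2$, the function $\hat U-\iota$ and its $x$-derivatives are $\mathcal O(e^{-c|x|})$, and $|x|\ge\tau/(2\eps)$. Removing the cutoff, or extending integrals in $x$ to $\R$, therefore costs only $\mathcal O(e^{-c/\eps})$ in the estimates below. We do so without further mention.

\medskip

The second variation of the Jacobi-Toda energy is the quadratic form
\[
\mathfrak q(h):=\sum_\ell Q_{\gamma_\ell}(h_\ell)-\alpha^2\sum_{\gamma\in\mathbf G^2}\int_\gamma q^2\,(h_+-h_-)^2\,ds .
\]

\begin{lemma}\label{le:energy}
We have $\mathcal E(U_0)=c_0\sum_\ell|\gamma_\ell|+\tO(\eps^2)$. For complex $h$ with $\|h\|_{\mathcal X}\le r$,
\begin{equation}\label{eq:EU}
\mathcal E(U_h)=\mathcal E(U_0)+\frac{c_0\,\eps^2}2\,\mathfrak q(h)+\tO(\eps^3),
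\end{equation}
and, in each tube and uniformly in $s$,
\begin{equation}\label{eq:res}
\|\partial_x^2U_h-F'(U_h)\|_{L^2(dx)}=\tO(\eps^2).
\end{equation}
\end{lemma}

\begin{proof}
Recall that $W''=F'(W)$ and $\frac12W'^2=F(W)$. With $c_2:=\int_\R x^2W'^2\,dx$, the identities
\begin{equation}\label{eq:mom}
\int_\R W'(x-f)^2\,dx=c_0,\qquad\int_\R x^2\,W'(x-f)^2\,dx=c_0f^2+c_2
\end{equation}
hold for real $f$, hence for $|\operatorname{Im}f|\le1$ by analytic continuation.

Consider a geodesic of $\mathbf G^2$. As $\mathcal E$ is even, we may assume that $\iota=1$ near it. Set
\[
\theta:=e^{-\sqrt2(f_+-f_-)},\qquad z:=e^{\sqrt2(x-f_-)} .
\]
By \eqref{eq:fbar}, $\theta=\tO(\eps^2)$. We have $\hat U=A+B-1$, where
\[
A:=1+W(x-f_+)=\frac{2\theta z}{1+\theta z},\qquad B:=1-W(x-f_-)=\frac2{1+z}.
\]
Both $z$ and $\theta z$ have positive real part, so $|A|\le2\min(1,|\theta z|)$ and $|B|\le2\min(1,|z|^{-1})$. It follows that
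\begin{equation}\label{eq:AB}
|AB|\le4\,|\theta|\,\exp\big(-\sqrt2\,\operatorname{dist}(x,[\operatorname{Re}f_-,\operatorname{Re}f_+])\big).
\end{equation}
Also $|\partial_xA|\le C|A|$ and $|\partial_xB|\le C|B|$.

Let $G(A):=F(A-1)=A^2-A^3+\frac14A^4$, so that $\partial_x^2A=G'(A)$ and $\partial_x^2B=G'(B)$. Then
\[
F'(\hat U)-\partial_x^2\hat U=G'(A+B)-G'(A)-G'(B)=\mathcal O(|AB|),
\]
which gives \eqref{eq:res}. Expanding $G(A+B)$, we also find
\[
\tfrac12(\partial_x\hat U)^2+F(\hat U)=W'(x-f_+)^2+W'(x-f_-)^2+P,
\]
where
\[
P:=\partial_x(B\,\partial_xA)+A\,(B^3-3B^2)+\tfrac32A^2B^2=\mathcal O(|AB|).
\]
We have $A=2\theta z-\theta zA$ and $|zB|\le2$. Using \eqref{eq:AB} and shifting the contour, we get
\[
\int_\R P\,dx=\sqrt2\,\theta\int_0^\infty\Big(\frac8{(1+z)^3}-\frac{12}{(1+z)^2}\Big)dz+\tO(\eps^4)=-12\,c_0\,\theta+\tO(\eps^4).
\]

Now insert $a=1-\frac12\eps^2Kx^2+\mathcal O(\eps^3|x|^3)$ in \eqref{eq:tube} and use \eqref{eq:mom}. By \eqref{eq:AB}, the term $(a-1)P$ and the cross term in $\eps^2(\partial_s\hat U)^2$ contribute only $\tO(\eps^4)$. The energy of $U_h$ in the tube is therefore
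\[
\sum_{\ell=\pm}\Big(\int_\gamma\big(c_0-\tfrac12c_2\eps^2K\big)\,ds+\frac{c_0\eps^2}2\,Q_\gamma(f_\ell)\Big)-12\,c_0\int_\gamma\theta\,ds+\tO(\eps^3).
\]
Along $\mathbf G^1$, the same formula holds with one layer and without $\theta$, and \eqref{eq:res} is immediate. This gives the value of $\mathcal E(U_0)$. By \eqref{eq:fbar}, it also shows that $\mathcal E(U_h)$ is the sum of a constant, of $\tO(\eps^3)$, and of
\[
\frac{c_0\eps^2}2\Big(\sum_\ell Q_{\gamma_\ell}(\bar f_\ell+h_\ell)-\alpha^2\sum_{\gamma\in\mathbf G^2}\int_\gamma q^2e^{-\sqrt2(h_+-h_-)}\,ds\Big).
\]
Expand the parenthesis in $h$. The linear term is a sum of integrals of $\sqrt2\,\alpha\,(\mathfrak J_\gamma y+\alpha q^2)(h_+-h_-)$, and it vanishes by \eqref{eq:JT}. The quadratic term is $\mathfrak q(h)$. The remainder is $\mathcal O(\alpha^2r^3)=\tO(\eps)$. This proves \eqref{eq:EU}.
\end{proof}

We next choose the space in which $v$ lies. Let $R:=\alpha/2$, and call $\{|x-\bar f_\ell(s)|<R\}$ the \emph{window} of the layer $\ell$. For small $\eps$ we have $\bar f_+>R$, so the windows are disjoint. Uniformly as $\eps\to0$,
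\begin{equation}\label{eq:win}
\begin{array}{ll}
U_0=\pm W(x-\bar f_\ell)+o(1)&\text{in the window of }\ell,\\[1mm]
U_0^2=1+o(1)&\text{outside the windows.}
\end{array}
\end{equation}
Define a continuous linear map $\Pi:H^1(M)\to\mathcal X$ and a closed subspace $\mathcal Y$ by
\[
(\Pi v)_\ell(s):=\int_{-R}^Rv\big(s,\bar f_\ell(s)+x\big)\,W'(x)\,dx,\qquad\mathcal Y:=\ker\Pi .
\]
Here $v$ is written in the coordinates $(s,x)$. Note that $\mathcal Y$ does not depend on $h$.

\begin{lemma}\label{le:coer}
For small $\eps$ and real $v\in\mathcal Y$, we have $\mathcal Q_{U_0}(v)\ge c\,\|v\|_\eps^2$.
\end{lemma}

\begin{proof}
Outside the windows, $3U_0^2-1\ge1$. Inside, we have \eqref{eq:win} and $a=1+o(1)$. It is thus enough to prove that, for large $R$ and $v\in H^1(-R,R)$ orthogonal to $W'$,
\[
\int_{-R}^R\big(v'^2+(3W^2-1)v^2\big)\,dx\ge c\int_{-R}^R(v'^2+2v^2)\,dx .
\]
If this fails, there are $R_i\to\infty$ and $v_i$ orthogonal to $W'$ on $(-R_i,R_i)$ with
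\[
\int(v_i'^2+2v_i^2)\,dx=1,\qquad 3\int(1-W^2)\,v_i^2\,dx\ge1-o(1).
\]
Let $v\in H^1(\R)$ be a local weak limit. Since $1-W^2$ and $W'$ decay exponentially, $v$ is orthogonal to $W'$ and
\[
3\int_\R(1-W^2)\,v^2\,dx\ge1\ge\int_\R(v'^2+2v^2)\,dx .
\]
Hence $v\ne0$ and
\[
\int_\R(v'+\sqrt2\,Wv)^2\,dx=\int_\R\big(v'^2+(3W^2-1)v^2\big)\,dx\le0 .
\]
This makes $v$ a nonzero multiple of $W'$, a contradiction.
\end{proof}

The main estimate of the paper is the following.

\begin{proposition}\label{pr:exp}
For all $(h,v)$ in the complexification of $\mathcal X\times\mathcal Y$ which satisfy \eqref{eq:ball},
\[
\mathcal E(U_h+v)=\mathcal E(U_0)+\frac{c_0\,\eps^2}2\,\mathfrak q(h)+\frac12\,\mathcal Q_{U_0}(v)+\tO(\eps^3).
\]
\end{proposition}

\begin{proof}
We start from the identity
\[
\mathcal E(U_h+v)=\mathcal E(U_h)+\mathcal E'(U_h)\,v+\frac12\,\mathcal Q_{U_h}(v)+\frac1\eps\int_M\Big(U_hv^3+\frac{v^4}4\Big)\,\mathrm{dvol}_g .
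\]
The first term is given by Lemma~\ref{le:energy}. Since $|U_h-U_0|\le Cr$,
\[
|\mathcal Q_{U_h}(v)-\mathcal Q_{U_0}(v)|\le Cr\,\|v\|_\eps^2\le C\eps^3 .
\]
Ladyzhenskaya's inequality $\|v\|_{L^4}^2\le C\|v\|_{L^2}\|v\|_{H^1}$ on the surface $M$ gives $\|v\|_{L^4}\le C\|v\|_\eps$. Hence the last term is at most
\[
C\big(\eps^{-1/2}\|v\|_\eps^3+\eps^{-1}\|v\|_\eps^4\big)\le C\eps^{7/2}.
\]

It remains to estimate $\mathcal E'(U_h)\,v$, to which only the tubes contribute. After an integration by parts in $x$, the contribution of one tube is
\[
\iint\Big(a\,\big(F'(U_h)-\partial_x^2U_h\big)-\partial_xa\,\partial_xU_h\Big)\,v\,dx\,ds
+\eps^2\sum_\ell\pm\iint(\bar f_\ell'+h_\ell')\,Z_\ell\,\partial_sv\,dx\,ds ,
\]
where $Z_\ell:=a^{-1}\chi\,W'(x-f_\ell)$. By \eqref{eq:res} and $|\partial_xa|\le C\eps^2|x|$, the first integral is $\tO(\eps^2)\|v\|_\eps$. In the terms containing $\bar f_\ell'$, we integrate by parts in $s$. By \eqref{eq:fbar}, $\partial_s(\bar f_\ell'Z_\ell)$ is $\tO(1)$ in $L^2(dx\,ds)$, so these terms are also $\tO(\eps^2)\|v\|_\eps$.

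For the terms containing $h_\ell'$, we use the constraint. Let $\bar Z_\ell$ be equal to $W'(x-\bar f_\ell)$ in the window of $\ell$ and to $0$ elsewhere. Differentiating $\Pi v=0$ with respect to $s$ gives
\[
\int\bar Z_\ell\,\partial_sv\,dx=-\bar f_\ell'\int\bar Z_\ell\,\partial_xv\,dx .
\]
Moreover, uniformly in $s$,
\[
\|Z_\ell-\bar Z_\ell\|_{L^2(dx)}\le C\big(r+e^{-\sqrt2R}+\eps^2\alpha^2\big)\le Cr .
\]
Therefore
\[
\eps^2\Big|\iint h_\ell'\,Z_\ell\,\partial_sv\,dx\,ds\Big|\le C\eps^2\,\|h_\ell'\|_{L^2}\Big(\frac r\eps+\alpha\Big)\|v\|_\eps\le C\eps^2r^3=C\eps^3 .\qedhere
\]
\end{proof}

\section{Existence and index of the solutions of the Allen-Cahn equation}

The next lemma turns a bound on the values of a function into a critical point with known index.

\begin{lemma}\label{le:cauchy}
Let $\mathcal A$ be a bounded, invertible, self-adjoint operator on a real Hilbert space. Let $\mathcal R$ be holomorphic on the open ball of radius $r$ about $0$ in the complexified space, and real at real points. Assume that
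\[
|\mathcal R|\le\beta,\qquad16\,\beta\,\|\mathcal A^{-1}\|\le r^2 .
\]
Then $w\mapsto\frac12\langle\mathcal Aw,w\rangle+\mathcal R(w)$ has a real critical point with $\|w\|\le r/2$, at which its Hessian is invertible and has the same index as $\mathcal A$.
\end{lemma}

\begin{proof}
Apply Cauchy's estimates on complex discs of radius $r/2$. On the real ball $\|w\|\le r/2$, we get
\[
\|\nabla\mathcal R\|\le\frac{2\beta}r,\qquad\|\nabla^2\mathcal R\|\le\frac{8\beta}{r^2}\le\frac1{2\|\mathcal A^{-1}\|}.
\]
Hence $w\mapsto-\mathcal A^{-1}\nabla\mathcal R(w)$ is a contraction of this ball into itself, and its fixed point is a critical point. The operator $\mathcal A+\nabla^2\mathcal R$ is invertible. It is negative definite on the negative spectral subspace of $\mathcal A$ and positive definite on the positive one, so it has the same index as $\mathcal A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
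\emph{Step 1: the quadratic form.} Endow $\mathcal X\times\mathcal Y$ with the Hilbert norm $(\|h\|_{\mathcal X}^2+\eps^{-2}\|v\|_\eps^2)^{1/2}$. Let $\mathcal A$ be the self-adjoint operator which represents
\[
c_0\,\mathfrak q(h)+\eps^{-2}\mathcal Q_{U_0}(v).
\]
For $\gamma\in\mathbf G^2$, use the variables $(h_+\pm h_-)/\sqrt2$. Then $\mathfrak q$ becomes the direct sum of the forms $Q_\gamma$, for $\gamma\in\mathbf G^1\cup\mathbf G^2$, and of the forms of the operators $\mathcal L_\alpha$, for $\gamma\in\mathbf G^2$. By Proposition~\ref{pr:index} and Lemma~\ref{le:coer}, the index of $\mathcal A$ is \eqref{eq:index}.

We claim that $\|\mathcal A^{-1}\|=\tO(1)$. The blocks $Q_\gamma$ are invertible and independent of $\eps$, and the block on $\mathcal Y$ is uniformly coercive. Write $\mathcal L_\alpha=-\partial_s^2-V$, where $|V|\le C\alpha^2$. On $H^1(\gamma)$, its form is represented by $(1-\partial_s^2)^{-1}\mathcal L_\alpha$, whose inverse is $I+\mathcal L_\alpha^{-1}(1+V)$. By Proposition~\ref{pr:index}, $\mathcal L_\alpha^{-1}$ has norm at most $\alpha$ on $L^2$, hence at most $C\alpha^3$ from $L^2$ to $H^2$. This proves the claim.

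\medskip

\emph{Step 2: existence and index.} Let $\Theta(h,v):=U_h+v$. By Proposition~\ref{pr:exp}, on the complex ball of radius $r$,
\[
\eps^{-2}\big(\mathcal E(\Theta(w))-\mathcal E(U_0)\big)=\tfrac12\langle\mathcal Aw,w\rangle+\mathcal R(w),
\]
where $\mathcal R$ is holomorphic and $\mathcal R=\tO(\eps)$. Since $r^2=\eps^{2/3}$, Lemma~\ref{le:cauchy} applies for all small $\eps$. It gives a real, non-degenerate critical point $(h,v)$ of $\mathcal E\circ\Theta$ which satisfies \eqref{eq:ball} and has index \eqref{eq:index}. Set $u_\eps:=U_h+v$.

We check that $d\Theta:\mathcal X\times\mathcal Y\to H^1(M)$ is an isomorphism at this point. It is the identity on $\mathcal Y=\ker\Pi$, so it suffices to show that $\Pi\circ\partial_hU_h$ is an automorphism of $\mathcal X$. Over each geodesic, this map is the multiplication by a $1\times1$ or $2\times2$ matrix with entries
\[
\pm\int_{-R}^RW'(x+\bar f_\ell-f_{\ell'})\,W'(x)\,dx=\pm c_0\,\delta_{\ell\ell'}+o(1).
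\]
These entries belong to $H^1(\gamma)$ and the determinant stays away from $0$. The entries of the inverse matrix thus belong to $H^1(\gamma)$ as well, as required.

It follows that $\mathcal E'(u_\eps)=0$. By elliptic regularity, $u_\eps$ is a smooth solution of \eqref{eq:AC}. The Hessian of $\mathcal E\circ\Theta$ at $(h,v)$ is then the pull-back of $\mathcal Q_{u_\eps}$ by the isomorphism $d\Theta$. Hence $u_\eps$ has nullity $0$ and Morse index \eqref{eq:index}.

\medskip

\emph{Step 3: energy and nodal set.} Proposition~\ref{pr:exp} and Lemma~\ref{le:energy} give
\[
\mathcal E(u_\eps)=c_0\sum_\ell|\gamma_\ell|+\tO(\eps^2),
\]
which yields the stated limit.

Consider now the metric $g_\eps:=\eps^{-2}g$. The maximum principle gives $|u_\eps|\le1$, so $u_\eps$ is bounded in $\mathcal C^2(M,g_\eps)$ by interior elliptic estimates. The same is true of $U_0$, by \eqref{eq:fbar}. On the other hand,
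\[
|U_h-U_0|\le Cr,\qquad\|v\|_{L^2(M,g_\eps)}\le\eps^{-1/2}\|v\|_\eps\le\eps^{5/6}.
\]
By interpolation on unit balls, $u_\eps-U_0\to0$ in $\mathcal C^1(M,g_\eps)$. In view of \eqref{eq:win}, $u_\eps$ does not vanish outside the strips $|x-\bar f_\ell|\le1$. In each strip,
\[
u_\eps=\pm W(x-\bar f_\ell)+o(1),\qquad\partial_xu_\eps=\pm W'(x-\bar f_\ell)+o(1),\qquad\eps\,\partial_su_\eps=o(1).
\]
By the implicit function Theorem, the nodal set consists of exactly one smooth graph $t=\eps\,(\bar f_\ell(s)+o(1))$ for each layer $\ell$, and the slope of this graph is $-\eps\,\partial_su_\eps/\partial_xu_\eps=o(1)$. Since $\eps\bar f_\ell\to0$, each graph converges to $\gamma_\ell$ in $\mathcal C^1$. This completes the proof.
\end{proof}

\end{document}
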